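\documentclass{amsart}
\usepackage{amssymb}

\title[Stability for the first eigenvalue]{Sharp stability theorems for the Brunn--Minkowski inequality for the first eigenvalue of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\maketitle

\setcounter{secnumdepth}{1}
\setcounter{section}{-1}

\section{\bf Introduction}

In [BL] Brascamp and Lieb prove that the first Dirichlet eigenvalue $\la$ of the laplacian is convex under Minkowski addition. That is, if $K_0,K_1\subset\R^n$ are bounded convex domains and $K_t=(1-t)K_0+tK_1$, $0<t<1$, then the {\it deficit}
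\begin{equation}\label{deficit}
\delta=(1-t)\la(K_0)+t\la(K_1)-\la(K_t)
\end{equation}
is nonnegative. By scaling, this is equivalent to the Brunn--Minkowski inequality for $\la^{-1/2}$. Jerison [J] studied the associated Minkowski problem, and Colesanti [Co] determined the case of equality: $\delta=0$ only if $K_1$ is a translate of $K_0$. In this paper we consider the stability problem. How close to a translate of $K_0$ must $K_1$ be when $\delta$ is small?

For the volume, the corresponding deficit controls the square of the volume lost on intersecting $K_0$ with the best translate of $K_1$. This is due to Figalli, Maggi and Pratelli [FMP] for convex sets and to Figalli, van Hintum and Tiba [FHT] in general. For the first eigenvalue, sharp stability is known in the Faber--Krahn inequality [BDV], where one compares with a ball. Ghilli and Salani [GS] give a quantitative Brunn--Minkowski inequality for the torsional rigidity, with exponents larger than two. Faifman and Polterovich [FP] strengthen the inequality of [BL] for pairs of domains related by a positive definite linear map. To our knowledge no estimate of (\ref{deficit}) with the optimal exponent was known for general pairs of convex domains. We prove two.

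For a bounded convex domain $K$ let $u_K$ be the positive first eigenfunction, normalized in $L^2$ and extended by zero, and let $h_K$ be the support function. We call $K$ {\it regular} if $\p K$ is smooth with positive Gauss curvature. In this case $\nu$ denotes the outer unit normal, and the {\it eigenvalue measure} $\mu_K$ on $S^{n-1}$ is defined by
$$
\int f\,d\mu_K=\int_{\p K}f(\nu)\,|\n u_K|^2 .
$$
We write $u_t,h_t,\mu_t$ for these objects when $K=K_t$, and $\|\cdot\|$ for the norm of $L^2(\R^n)$.

\bigskip

Our main result measures the loss on intersecting by the eigenvalue itself.

\begin{thm}\label{main}
There are absolute constants $C$ and $k$ with the following property. Let $K_0,K_1\subset\R^n$ be convex domains of diameter at most $D$, scaled so that $\la(K_0)=\la(K_1)=1$, and let $0<t<1$. Then, after a translation of $K_1$,
\begin{equation}\label{mainineq}
\big(\la(K_0\cap K_1)-1\big)^2+\|u_0-u_1\|^2+\|\n u_0-\n u_1\|^4\le CD^k\frac{\delta}{t(1-t)} .
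\end{equation}
If $K_0$ and $K_1$ are regular then, with the same translation,
\begin{equation}\label{mainsupp}
\int (h_1-h_0)^2\,d(\mu_0+\mu_1)\le CD^k\frac{\delta}{t(1-t)} .
\end{equation}
\end{thm}

The power of $\delta$ and the dependence on $t$ are optimal. The dimension enters only through $D\ge\pi\sqrt n$. We have not determined the best dependence on $D$ in Theorem \ref{main}. For the Wasserstein distance $W_2$ we can do this as well. Let $W(\rho,\rho')$ be the minimum of $W_2$ between the probability density $\rho$ and the translates of $\rho'$.

\begin{thm}\label{wass}
Let $K_0,K_1\subset\R^n$ be any convex domains of diameter at most $D$, and let $0<t<1$. Then
$$
\delta\ \ge\ \frac{\pi^2}{6D^4}\,t(1-t)\,W(u_0^2,u_1^2)^2 .
$$
\end{thm}

In every dimension this is optimal up to the value of the numerical constant. If $K_0$ is regular, Theorem \ref{main} also gives a quadratic estimate for the volume of the symmetric difference. We will see that for domains with corners the deficit controls no fixed power of that volume. This is the reason for the form of (\ref{mainineq}).

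Both proofs start from the estimate of Andrews and Clutterbuck [AC] for the modulus of concavity of $\log u_K$. For Theorem \ref{main} we combine it with a formula that writes the second derivative of $\la(K_t)$ as a sum of squares, Theorem \ref{second} below.

\bigskip

\section{\bf The estimates of Andrews--Clutterbuck}

In this section $K$ is regular with diameter at most $D$. Set
$$
\la=\la(K),\qquad u=u_K,\qquad \rho=u^2,\qquad v=-\log u,\qquad H=\n^2v .
$$
The function $u$ is smooth on $\bar K$ and $\n u\ne0$ on $\p K$. Therefore $w/u$ is smooth on $\bar K$ whenever $w$ is smooth on $\bar K$ and vanishes on $\p K$ (compare [SWYY]). The following is proved in [AC] by a two-point maximum principle.

\begin{thm}\label{AC}
For distinct $x,y\in K$,
$$
(\n v(y)-\n v(x))\cdot\frac{y-x}{|y-x|}\ge\frac{2\pi}{D}\tan\frac{\pi|y-x|}{2D}.
$$
In particular $H\ge\pi^2D^{-2}I$. The second Dirichlet eigenvalue of $K$ is at least $\la+3\pi^2D^{-2}$.
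\end{thm}

We will use the tensor
$$
T=\rho H=\n u\otimes\n u-u\n^2u .
$$
It is smooth on $\bar K$ and nonnegative, and
$$
\dv T=\Delta u\,\n u-u\n\Delta u=0,\qquad \tr T=|\n u|^2+\la u^2 .
$$
On $\p K$ we have $T\nu=|\n u|^2\nu$. Thus, writing $A:B=\sum A_{ij}B_{ij}$, every smooth vector field $X$ on $\bar K$ satisfies
\begin{equation}\label{rellich}
\int_{\p K}|\n u|^2\,X\cdot\nu=\int_KT:\n X .
\end{equation}
The choice $X=x$ gives
\begin{equation}\label{poho}
\int h_K\,d\mu_K=\int_K\tr T=2\la .
\end{equation}

The convexity of $v$ also allows us to compare the eigenfunctions of nested domains. The argument is that of F.-Y. Wang's Harnack inequality [W], applied to the quotient of the eigenfunctions.

\begin{lem}\label{nested}
If $L\subset K$ is regular then $u_L\le \exp\big(D\sqrt{\la(L)-\la(K)}\big)\,u_K$.
\end{lem}

\begin{proof}
Let $e^{s\Delta}$ be the Dirichlet heat semigroup of $K$ and set $P_sg=e^{\la s}u^{-1}e^{s\Delta}(ug)$. This is a Markov semigroup with generator $\mathcal L=\Delta-2\n v\cdot\n$ and invariant density $\rho$. For $s>0$ the function $P_sg$ is smooth on $\bar K$. Since $H\ge0$, Bochner's formula gives $(\p_s-\mathcal L)|\n P_sg|\le0$ weakly. Hence $e^{-\la s}u|\n P_sg|$ is a subsolution of the heat equation that vanishes on $\p K$. If $g$ is smooth on $\bar K$, this subsolution tends to $u|\n g|$ in $L^2$ as $s\to0$. It follows that
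$$
|\n P_sg|\le P_s|\n g| .
$$

Set $\phi=u_L/u$ and $\kappa=\la(L)-\la$. Then $\phi$ is bounded and continuous and $\int\phi^2\rho=1$. Since the heat kernel of $K$ dominates that of $L$, we have $P_s\phi\ge e^{-\kappa s}\phi$. Fix $x,y\in K$ and let $\gamma:[0,s]\to K$ be the segment from $x$ to $y$ with constant speed. Put $F=P_{s-\tau}\phi$ and $G(\tau)=P_\tau(F^2)(\gamma(\tau))$. For $0<\tau<s$,
$$
G'\ge P_\tau\big(2|\n F|^2-2|\gamma'|F|\n F|\big)\ge-\tfrac12|\gamma'|^2G .
$$
Therefore $(P_s\phi(x))^2\le e^{D^2/2s}P_s(\phi^2)(y)$. Integrating in $y$ against $\rho$ we obtain
$$
\phi(x)\le\exp\Big(\kappa s+\frac{D^2}{4s}\Big).
$$
Now take the infimum over $s>0$.
\end{proof}

We record how to pass from regular domains to general ones. Every bounded convex domain $K$ is a Hausdorff limit of regular domains $K^j$. If $0\in K$, any such sequence satisfies $(1-o(1))K\subset K^j\subset(1+o(1))K$. Hence $\la(K^j)\to\la(K)$ and, as the first eigenvalue is simple, $u_{K^j}\to u_K$ in $H^1(\R^n)$.

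\bigskip

\section{\bf The stability theorems}

We begin with Theorem \ref{wass}, which has the shorter proof.

\subsection{Mass transport}

We estimate the Dirichlet energy by means of the Brenier map, as in [CNV]. The remainder is then estimated by a Poincar\'e inequality, as in [FMP] and [CE]. The first step of the next proof follows [BH].

\begin{lem}\label{poincare}
Let $\rho$ be a log-concave probability density on a convex domain of diameter at most $D$. Let $\Phi$ be a smooth map whose image has diameter at most $D$ and whose derivative $B$ is symmetric and positive definite. Then $\zeta=\Phi(x)-x$, with mean $\bar\zeta$, satisfies
$$
\int|\zeta-\bar\zeta|^2\rho\le6D^2\int\tr(B+B^{-1}-2I)\,\rho .
$$
\end{lem}

\begin{proof}
By the isoperimetric inequality of [LS], every set $A$ has $\rho$-perimeter at least $\frac2D\min(\rho(A),1-\rho(A))$. By the coarea formula, $\int F\rho\le\frac D2\int|\n F|\rho$ for every locally Lipschitz $F\ge0$ that vanishes on a set of measure at least $\frac12$.

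Let $N(s)=\sqrt{1+s^2}-1$. This function is convex, $sN'(s)\le2N(s)$, and $N(\sqrt s)$ is concave. Let $g$ be a bounded smooth function with median $m$, and set $G=|g-m|/D$. Apply the preceding inequality to $N((g-m)^\pm/D)$ and add. By convexity,
$$
\int N(G)\rho\le\frac12\int N'(G)|\n g|\rho\le\frac12\int\big(N(|\n g|)+GN'(G)-N(G)\big)\rho .
$$
Hence $\int N(G)\rho\le\int N(|\n g|)\rho$. Using convexity again,
\begin{equation}\label{orlicz}
\iint N\Big(\frac{g(x)-g(y)}{2D}\Big)\rho(x)\rho(y)\le\int N(|\n g|)\rho .
\end{equation}

Take $g=\gamma\cdot\zeta$, where $\gamma$ is a standard gaussian vector, and average over $\gamma$. We have $N(\tau s)\ge\tau^2N(s)$ for $0\le\tau\le1$. Jensen's inequality for the weight $\gamma_1^2$ gives
$$
\mathbb E\,N(\gamma_1)=\mathbb E\,\frac{\gamma_1^2}{1+\sqrt{1+\gamma_1^2}}\ge\frac1{1+\sqrt{1+3}}=\frac13 .
$$
Since $|\zeta(x)-\zeta(y)|\le2D$, the average of the left side of (\ref{orlicz}) is at least $\frac1{6D^2}\int|\zeta-\bar\zeta|^2\rho$. For the right side, let $s_i>-1$ be the eigenvalues of $B-I$. The concavity of $N(\sqrt s)$ gives
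$$
\mathbb E\,N(|(B-I)\gamma|)\le N\Big(\big(\textstyle\sum s_i^2\big)^{1/2}\Big)\le\displaystyle\sum N(s_i)\le\sum\frac{s_i^2}{1+s_i},
$$
and the last sum is $\tr(B+B^{-1}-2I)$.
\end{proof}

\begin{prop}\label{first}
If $K$ and $L$ are regular with diameter at most $D$ then
$$
\la(L)-\la(K)+\int(h_L-h_K)\,d\mu_K\ge\frac{\pi^2}{6D^4}W(u_K^2,u_L^2)^2 .
$$
\end{prop}

\begin{proof}
We keep the notation of Section 1 for $K$. For small $\tau>0$ the domain $K'=\{u>\tau\}$ is regular, because $H>0$. Set $m=\int_{K'}u^2$ and $\rho'=u^2/m$ on $K'$. For $\alpha>0$ define $w>0$ on $\bar L$ by $w^2=(u_L^2+\alpha)/(1+\alpha|L|)$, so that $\int_L|\n w|^2\le\la(L)$.

The densities $\rho'$ and $w^2$ are smooth and positive on the closures of regular domains. By [Ca], the optimal transport from $\rho'$ to $w^2$ is a smooth diffeomorphism $\Phi:\bar K'\to\bar L$ whose derivative $B$ is symmetric and positive definite. Set $Z=\n v\circ\Phi^{-1}$. For fixed $\tau$ this field is bounded independently of $\alpha$. Integrate the inequality $|\n w|^2\ge-\n(w^2)\cdot Z-w^2|Z|^2$ by parts and change variables. Since $w^2\le\alpha$ on $\p L$, we find
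$$
m\,\la(L)\ge\int_{K'}\big(T:B^{-1}-|\n u|^2\big)-O(\alpha).
$$
Since $\dv T=0$ and $\Phi$ takes values in $\bar L$, we also have
$$
\int_{\p K'}h_L(T\nu)\ge\int_{\p K'}\Phi\cdot T\nu=\int_{K'}T:B ,
$$
where $h_L$ is extended homogeneously. Add the two inequalities and subtract $2\int_{K'}\tr T$. The matrix $B+B^{-1}-2I$ is nonnegative, so Theorem \ref{AC} and Lemma \ref{poincare} give
\begin{align*}
m\,\la(L)+\int_{K'}\big(|\n u|^2-2\tr T\big)&+\int_{\p K'}h_L(T\nu)+O(\alpha)\\
&\ge\int_{K'}T:(B+B^{-1}-2I)\ \ge\ \frac{m\pi^2}{6D^4}W(\rho',w^2)^2 .
\end{align*}
Let $\alpha\to0$ and then $\tau\to0$. The left side tends to $\la(L)-3\la(K)+\int h_L\,d\mu_K$, and (\ref{poho}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wass}]
By approximation we may assume that $K_0$ and $K_1$ are regular. Then $K_t$ is regular with diameter at most $D$. Apply Proposition \ref{first} with $K=K_t$ and $L=K_0,K_1$, and add with weights $1-t$ and $t$. The integrals cancel because $h_t=(1-t)h_0+th_1$. Finally,
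$$
(1-t)W(u_0^2,u_t^2)^2+tW(u_t^2,u_1^2)^2\ge t(1-t)W(u_0^2,u_1^2)^2
$$
by the triangle inequality.
\end{proof}

\bigskip

\subsection{The second variation of $\la$}

Theorem \ref{main} requires information at the boundary, where the density $u^2$ vanishes. We obtain it from the second variation.

Let $K_0,K_1$ be regular. Write $\la(s)=\la(K_s)$ and $f=h_1-h_0$, and use the notation of Section 1 for $K=K_s$. A dot denotes $\p_s$. The point of $\p K_s$ with normal $\theta$ is $x_s(\theta)=\n h_s(\theta)$, and it moves with velocity $\n f(\theta)$. Thus the normal velocity of $\p K_s$ is $f(\nu)$. The differential of $x_s$ is the positive symmetric operator $R=\n^2h_s|_{\theta^\perp}$.

Since the first eigenvalue is simple, $u$ is smooth in $(x,s)$ up to the boundary. Differentiating the equation, the boundary condition and the normalization, we have
\begin{equation}\label{udot}
(\Delta+\la)\dot u=-\la'u,\qquad \dot u=f(\nu)|\n u|\ \text{ on }\p K,\qquad\int_Ku\dot u=0 .
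\end{equation}
Green's formula gives $\la'=-\int f\,d\mu_s$. By the Fredholm alternative there is a unique $w$ such that
\begin{equation}\label{w}
(\Delta+\la)w=-2\dot u,\qquad w=0\ \text{ on }\p K,\qquad\int_Kuw=0 .
\end{equation}
The quotient $\psi=w/u$ is smooth in $(x,s)$ up to the boundary, and $u\Delta\psi+2\n u\cdot\n\psi=-2\dot u$. Multiplying this equation by $u$, and also evaluating it on $\p K$, we obtain
\begin{equation}\label{cont}
\dot\rho+\dv(\rho\n\psi)=0\ \text{ in }K,\qquad\p_\nu\psi=f(\nu)\ \text{ on }\p K .
\end{equation}
Set $S=\n^2\psi$, and let $\sigma$ be the tangential part of $S\nu$ on $\p K$.

\begin{thm}\label{second}
With this notation,
$$
\la''=\int_K\Big(\frac12|\n S|^2+3\,H:S^2\Big)\rho+\int_{\p K}|\n u|^2\,R\sigma\cdot\sigma .
$$
\end{thm}

In one dimension the interior terms are related to the displacement convexity computations of Carrillo and Slep\v cev [CS]. The use of a Neumann problem with datum $f$ follows the treatment of the volume by Kolesnikov and Milman [KM].

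\begin{proof}
By (\ref{rellich}) and (\ref{cont}), $\la'=-\int_K(H:S)\rho$. Let $\mathcal D=\p_s+\n\psi\cdot\n$. If $G$ is smooth up to the boundary then $\frac d{ds}\int_KG=\int_K(\dot G+\dv(G\n\psi))$. Taking $G=T:S$ and using (\ref{cont}), we find
\begin{equation}\label{split}
\la''=-\int_K(\mathcal DH:S)\rho-\int_KT:\mathcal DS .
\end{equation}

By (\ref{cont}), $\mathcal Dv=\frac12\Delta\psi$. Differentiating twice gives
$$
\mathcal DH+SH+HS+\n v\cdot\n S=\tfrac12\Delta S ,
$$
that is, $\mathcal DH=\frac12\mathcal LS-SH-HS$, where $\rho\mathcal LS=\dv(\rho\n S)$. Since $\rho=0$ on $\p K$,
\begin{equation}\label{part1}
-\int_K(\mathcal DH:S)\rho=\int_K\Big(\frac12|\n S|^2+2H:S^2\Big)\rho .
\end{equation}

Next set $X=\n\dot\psi+S\n\psi$. Then $\mathcal DS=\n X-S^2$, so by (\ref{rellich}),
\begin{equation}\label{part2}
-\int_KT:\mathcal DS=\int_K(H:S^2)\rho-\int_{\p K}|\n u|^2X\cdot\nu .
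\end{equation}
The boundary condition in (\ref{cont}) reads $\n\psi(x_s(\theta),s)\cdot\theta=f(\theta)$. Its derivative in $s$ is $\p_\nu\dot\psi+S\nu\cdot\n f=0$. Its derivative in $\theta$ shows that the tangential part of $\n f-\n\psi$ is $R\sigma$. The normal part of $\n f-\n\psi$ is zero. Therefore
$$
X\cdot\nu=S\nu\cdot(\n\psi-\n f)=-R\sigma\cdot\sigma .
$$
Substitute this in (\ref{part2}) and combine with (\ref{split}) and (\ref{part1}).
\end{proof}

For the rest of this section we assume that $\la(0)=\la(1)=1$ and that $K_0,K_1$ have diameter at most $D$. We write $A\lesssim B$ if $A\le CD^kB$ with absolute constants $C,k$.

By convexity $\la(s)\le1$. Since $K_s$ lies in a cube of side $D$, we have $n\pi^2\le D^2$. In particular $n\lesssim1$. The inradius $r$ of a convex domain satisfies the Hersch--Protter inequality $\la\ge\pi^2/4r^2$ [P]. Hence, if the origin is the center of a largest ball in $K_s$, then
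\begin{equation}\label{star}
x\cdot\nu\ge\frac\pi2\quad\text{on }\p K_s,\qquad\qquad \mu_s(S^{n-1})\le\frac4\pi ,
\end{equation}
where the second inequality follows from the first and (\ref{poho}).

\begin{prop}\label{local}
For each $s\in[0,1]$ the following hold.
\begin{enumerate}
\item There is $a\in\R^n$ such that $\int(f-a\cdot\theta)^2d\mu_s\lesssim\la''(s)$.
\item For all $e\in\R^n$, $|e|^2\lesssim\int(e\cdot\theta)^2d\mu_s$.
\item $\int_{K_s}\dot u^2\lesssim\int f^2d\mu_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Translating $K_0$ and $K_1$ by the same vector does not change $f$, so we may assume (\ref{star}).

(1) Set $a=\int\rho\n\psi$ and $\eta=\n\psi-a$, so that $\n\eta=S$. The gap estimate in Theorem \ref{AC} is equivalent to the inequality $3\pi^2\int g^2\rho\le D^2\int|\n g|^2\rho$ for functions with $\int g\rho=0$. We apply it to the components of $\eta$. Together with Theorem \ref{second} and $H\ge\pi^2D^{-2}I$, this gives
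\begin{equation}\label{three}
\int_K\big(|\eta|^2+|S|^2+|\n S|^2\big)\rho\lesssim\la'' .
\end{equation}
If $g$ is a smooth tensor, multiplying the equation for $u$ by $u|g|^2$ and using Cauchy--Schwarz yields
$$
\int_K|\n u|^2|g|^2\le2\la\int_K|g|^2\rho+4\int_K|\n g|^2\rho .
$$
Take $g=\eta$ and $g=S$. By (\ref{three}), $\int_K(|\eta|^2+|S|^2)\tr T\lesssim\la''$. Now use (\ref{rellich}) with $X=|\eta|^2x$. Since $T\ge0$,
$$
\frac\pi2\int_{\p K}|\n u|^2|\eta|^2\le\int_K\big(|\eta|^2+2D|\eta||S|\big)\tr T\lesssim\la'' .
$$
On $\p K$ we have $\eta\cdot\nu=f(\nu)-a\cdot\nu$, and (1) follows.

(2) Let $|e|=1$ and take $X=(x\cdot e)e$ in (\ref{rellich}). Then
$$
\frac{\pi^2}{D^2}\le\int_KTe\cdot e=\int_{\p K}|\n u|^2(x\cdot e)(e\cdot\nu)\le D\Big(\frac4\pi\int(e\cdot\theta)^2d\mu_s\Big)^{1/2}.
$$

(3) Let $w$ be as in (\ref{w}). Since $w$ is orthogonal to $u$,
$$
\frac{3\pi^2}{D^2}\int_Kw^2\le\int_K\big(|\n w|^2-\la w^2\big)=2\int_Kw\dot u .
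$$
Hence $\int_K(w^2+|\n w|^2+(\Delta w)^2)\lesssim\int_K\dot u^2$. Rellich's identity
$$
\int_{\p K}(\p_\nu w)^2x\cdot\nu=2\int_K\Delta w\;x\cdot\n w-(n-2)\int_K|\n w|^2
$$
and (\ref{star}) then give $\int_{\p K}(\p_\nu w)^2\lesssim\int_K\dot u^2$. By (\ref{udot}), (\ref{w}) and Green's formula,
$$
2\int_K\dot u^2=-\int_{\p K}\dot u\,\p_\nu w\le\Big(\int f^2d\mu_s\Big)^{1/2}\Big(\int_{\p K}(\p_\nu w)^2\Big)^{1/2},
$$
which proves (3).
\end{proof}

\bigskip

\subsection{Comparison of eigenvalue measures}

The deficit controls $\la''$ only with a weight that vanishes at $s=0$ and $s=1$. Moreover, the vector $a$ in Proposition \ref{local} depends on $s$. We deal with both difficulties by comparing the measures $\mu_s$.

\begin{lem}\label{measures}
Let $K,L$ be regular with diameter at most $D$, let $0<\tau<1$, and set $K'=(1-\tau)K+\tau L$. Then
$$
\mu_K\le\exp\Big(2D\sqrt{(1-\tau)^{-2}\la(K)-\la(K')}\Big)\,\mu_{K'} .
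$$
\end{lem}

\begin{proof}
Denote the exponential by $E$. Fix $\theta\in S^{n-1}$, and let $x,y,x'$ be the points of $\p K,\p L,\p K'$ with normal $\theta$. The domain $A=(1-\tau)K+\tau y$ lies in $K'$ and is tangent to $\p K'$ at $x'$. Also $\la(A)=(1-\tau)^{-2}\la(K)$. By scaling and Lemma \ref{nested},
$$
(1-\tau)^{-n-2}|\n u_K(x)|^2=|\n u_A(x')|^2\le E\,|\n u_{K'}(x')|^2 .
$$
The density of $\mu_K$ at $\theta$ is $|\n u_K(x)|^2\det R_K$, where $R_K=\n^2h_K|_{\theta^\perp}$. Since $R_{K'}\ge(1-\tau)R_K$, we conclude that $\mu_K\le(1-\tau)^3E\mu_{K'}$.
\end{proof}

Set $\e=\delta/(t(1-t))$. The function $1-\la(s)$ is concave, vanishes at $0$ and $1$, and equals $\delta$ at $t$. Hence
\begin{equation}\label{eps}
0\le1-\la(s)\le\e,\qquad\int_0^1\min(s,1-s)\,\la''(s)\,ds=2\big(1-\la(\tfrac12)\big)\le2\e .
\end{equation}

\begin{prop}\label{support}
If $\e\le D^{-2}$ there is a vector $a\in\R^n$ such that
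$$
\int(f-a\cdot\theta)^2d\mu_s\lesssim\e\qquad\text{for all }s\in[0,1].
$$
\end{prop}

\begin{proof}
Let $M=4\lceil D^2\rceil\ge40$. We claim that
\begin{equation}\label{step}
\mu_s\le e^{6}\mu_{s'}\quad\text{if }|s-s'|\le\tfrac2M\text{ and either }s\le s'\le\tfrac34\text{ or }\tfrac14\le s'\le s .
\end{equation}
In the first case $K_{s'}=(1-\tau)K_s+\tau K_1$ with $\tau=\frac{s'-s}{1-s}\le\frac8M\le\frac15$. By (\ref{eps}),
$$
(1-\tau)^{-2}\la(s)-\la(s')\le3\tau+\e\le7D^{-2},
$$
and Lemma \ref{measures} applies. The second case is symmetric.

By (\ref{eps}), for $j=1,\dots,M-2$ there is $s_j\in[\frac jM,\frac{j+1}M]$ with $\la''(s_j)\le2M^2\e$. Proposition \ref{local}(1) provides vectors $a_j$ with
$$
\int(f-a_j\cdot\theta)^2d\mu_{s_j}\lesssim\e .
$$
By (\ref{step}), one of $\mu_{s_j},\mu_{s_{j+1}}$ is at most $e^6$ times the other. The integral of $((a_j-a_{j+1})\cdot\theta)^2$ against that measure is therefore $\lesssim\e$. Proposition \ref{local}(2) gives $|a_j-a_{j+1}|^2\lesssim\e$. Set $a=a_1$. Since $M\lesssim1$, summing gives $|a_j-a|^2\lesssim\e$ for every $j$. With (\ref{star}), this proves the assertion for $s=s_j$. Finally, for every $s\in[0,1]$ there is a $j$ such that (\ref{step}) applies with $s'=s_j$.
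\end{proof}

\bigskip

\subsection{The eigenfunctions and the intersection}

We now convert the estimate for the support functions into (\ref{mainineq}).

\begin{lem}\label{energy}
Let $d=u_0-u_1$. Then
$$
\|\n d\|^2\le2\|d\|^2+4\int|f|\,d\mu_1 .
$$
If $\|d\|\le\frac12$ then $\la(K_0\cap K_1)\le1+4\|\n d\|^2$.
\end{lem}

\begin{proof}
Set $Q(g,g')=\int(\n g\cdot\n g'-gg')$ and $Q(g)=Q(g,g)$. We have $Q(u_i,g)=0$ for $g\in H^1_0(K_i)$. Hence, integrating by parts over $K_1$,
$$
\|\n d\|^2-\|d\|^2=-2Q(u_0,u_1)=2\int_{\p K_1}u_0|\n u_1| .
$$
Let $x\in\p K_1$ have normal $\nu$. The point $x+|f(\nu)|\nu$ is not in $K_0$, since its scalar product with $\nu$ is at least $h_0(\nu)$. Thus
$$
u_0(x)^2\le|f(\nu)|\int_0^\infty|\n u_0(x+\tau\nu)|^2d\tau .
$$
As $K_1$ is convex, $(x,\tau)\mapsto x+\tau\nu$ is a diffeomorphism onto the exterior of $K_1$ with Jacobian at least one. In that region $u_0=d$. By Cauchy--Schwarz,
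$$
\int_{\p K_1}u_0|\n u_1|\le\Big(\int|f|\,d\mu_1\Big)^{1/2}\|\n d\| ,
$$
and the first assertion follows.

The function $\phi=\min(u_0,u_1)=u_0-d^+$ belongs to $H^1_0(K_0\cap K_1)$. If $\|d\|\le\frac12$ then $\|\phi\|\ge\frac12$. Since $d^+\in H_0^1(K_0)$, we have $Q(\phi)=Q(d^+)\le\|\n d\|^2$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $K_0,K_1$ are regular and $\e\le D^{-2}$. Replace $K_1$ by $K_1-a$, with $a$ as in Proposition \ref{support}. This translates each $K_s$, leaves $\mu_s$ unchanged, and replaces $f$ by $f-a\cdot\theta$. We now have $\int f^2d\mu_s\lesssim\e$ for all $s$, which includes (\ref{mainsupp}).

The function $u_s(x)$ is Lipschitz on $\R^n\times[0,1]$. Its $s$-derivative is $\dot u$ in $K_s$ and zero outside. By Proposition \ref{local}(3),
$$
\|u_0-u_1\|\le\int_0^1\|\dot u\|_{L^2(K_s)}\,ds\lesssim\sqrt\e .
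$$
So there are absolute constants $c\in(0,1]$ and $l\ge2$ such that $\|u_0-u_1\|\le\frac12$ when $\e\le cD^{-l}$. In this case Lemma \ref{energy}, Cauchy--Schwarz and (\ref{star}) give
$$
0\le\la(K_0\cap K_1)-1\le4\|\n u_0-\n u_1\|^2\lesssim\sqrt\e .
$$
This proves (\ref{mainineq}).

If $\e>cD^{-l}$, we instead translate $K_1$ so that $K_0\cap K_1$ contains a ball of radius $\frac\pi2$. The intersection then contains a cube of side $\pi/\sqrt n$, so $\la(K_0\cap K_1)\le n^2\lesssim1$. Also $\|u_0-u_1\|\le2$, $\|\n u_0-\n u_1\|\le2$ and $|f|\le D$. The left sides of (\ref{mainineq}) and (\ref{mainsupp}) are therefore $\lesssim1\lesssim\e$.

In general, approximate $K_0$ and $K_1$ by regular domains, rescaled to have eigenvalue $1$. The deficits converge. By (\ref{mainineq}) and the Hersch--Protter inequality, the corresponding intersections contain balls of a fixed radius. Along a subsequence the translations converge, and the intersections converge in the Hausdorff metric to the intersection of the limits. By the remark at the end of Section 1, every term of (\ref{mainineq}) passes to the limit.
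\end{proof}

\bigskip

\section{\bf Special case: One domain is regular}

The quantity $\|\n u_0-\n u_1\|^2$ bounds
$$
\int_{K_0\setminus K_1}|\n u_0|^2+\int_{K_1\setminus K_0}|\n u_1|^2,
$$
which is a weighted volume of the symmetric difference. The weights can be removed if one of the two domains is regular.

\begin{thm}\label{smooth}
Let $K_0$ be regular and let $K_1$ be any convex domain, both of diameter at most $D$ and with $\la(K_0)=\la(K_1)=1$. Then, after a translation of $K_1$,
$$
|K_0\triangle K_1|^2\le C(K_0,D)\,\frac{\delta}{t(1-t)} .
$$
\end{thm}

\begin{proof}
We may assume $\e\le1$. In the approximation at the end of the last proof we can keep $K_0$ fixed. We obtain a translation for which (\ref{mainineq}) holds and $\int f^2d\mu_0\lesssim\e$.

By Hopf's lemma there is $m>0$ with $u_0^2+|\n u_0|^2\ge m$ on $\bar K_0$. Hence
$$
m\,|K_0\setminus K_1|\le\|u_0-u_1\|^2+\|\n u_0-\n u_1\|^2\lesssim\sqrt\e .
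$$
Each point of $K_1\setminus K_0$ has the form $x+\tau\nu$ with $x\in\p K_0$ and $0\le\tau\le f(\nu)\le D$. If $\kappa$ bounds the principal curvatures of $\p K_0$, then
$$
|K_1\setminus K_0|\le(1+\kappa D)^{n-1}\int_{\p K_0}|f(\nu)|\le\frac{(1+\kappa D)^{n-1}}m\int|f|\,d\mu_0 .
$$
The last integral is $\lesssim\sqrt\e$.
\end{proof}

\bigskip

\section{\bf General remarks}

Boxes show that our estimates are sharp. Let $n\ge2$, let $K_0$ have sides $1+b,1-b,1,\dots,1$, and obtain $K_1$ by exchanging the first two sides. Then $\la(K_0)=\la(K_1)$ and $\delta\sim24\pi^2t(1-t)b^2$ as $b\to0$. The intersection of $K_0$ with any translate of $K_1$ has eigenvalue at least $\la(K_0)+4\pi^2b+O(b^2)$. So neither the power of $\delta$ nor the factor $t(1-t)$ in (\ref{mainineq}) can be improved.

For Theorem \ref{wass}, take boxes whose first sides are $D$ and $(1-b)D$ and whose other sides are equal and tend to zero. As $b\to0$,
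$$
\delta\sim\frac{3\pi^2}{D^2}t(1-t)b^2,\qquad W(u_0^2,u_1^2)^2=\frac{\pi^2-6}{12\pi^2}D^2b^2 .
$$
Thus in no dimension can $\pi^2/6$ be replaced by a number larger than $36\pi^4/(\pi^2-6)$.

Theorem \ref{smooth} fails for domains with sharp corners. Let $K_0$ be a plane sector of angle $\alpha<\pi$ with $\la(K_0)=1$, with vertex at the origin and axis along the positive $x_1$-axis. Set $L=K_0\cap\{x_1>b\}$. Since $u_0=O(|x|^{\pi/\alpha})$, cutting off $u_0$ near the vertex gives $\la(L)=1+O(b^{2\pi/\alpha})$. Put $K_1=\la(L)^{1/2}L$, so that $\la(K_1)=1$. Then $K_t\subset\la(L)^{1/2}K_0$, and therefore $\delta=O(b^{2\pi/\alpha})$. On the other hand $|K_0|-|K_1|\ge cb^2$ for small $b$. Hence the quadratic estimate for the volume of the symmetric difference fails when $\alpha<\frac\pi2$, and no fixed power works for all $\alpha$.

Proposition \ref{first} also gives a stability estimate for the Minkowski problem of [J]. Exchanging $K$ and $L$ and adding, we obtain for regular domains
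$$
W(u_K^2,u_L^2)^2\le\frac{3D^4}{\pi^2}\int(h_L-h_K)\,d(\mu_K-\mu_L).
$$

We do not know whether the factor $D^k$ in the estimate for $\la(K_0\cap K_1)$ can be replaced by a constant depending only on $n$. For the volume one can reduce to bounded eccentricity by an affine map, but this is not possible for $\la$. Our proof discards the boundary term of Theorem \ref{second}, and it seems likely that this term would be needed.

\end{document}
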